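# A short proof of Gaussian free field convergence for dimers on perfect t-embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chelkak, Laslier and Russkikh proved that dimer height increments on perfect t-embeddings converge to those of the Gaussian free field when the origami maps converge to a Lorentz-minimal surface. We give a short proof that uses none of their regularity theory and no random walks. It rests on one degree argument and two maximum principles. It also shows that their non-degeneracy assumption Exp-Fat is unnecessary.

## 1. The theorem

### Setting

A *t-embedding* [2, 3] is an edge-to-edge tiling of a polygon by convex black and white faces. Adjacent faces have different colours and share one edge. At each inner vertex the black angles sum to $\pi$, and hence so do the white ones. We write $bw^*$ for the common edge of a black face $b$ and a white face $w$, oriented with $b$ on the right.

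The dimer model is the random perfect matching of adjacent faces, weighted by edge lengths. We assume that a perfect matching exists. The height function $h$ lives on the vertices. Its increment along $bw^*$ is $-\mathbf 1[b,w\text{ are matched}]$ plus a deterministic number. Put $\hbar=h-\mathbb Eh$.

The *origami map* $\mathcal O$ folds the polygon along all edges. It is continuous, and for some unit complex numbers $p_b,q_w$,
$$d\mathcal O=\bar q_w^{\,2}\,dz\ \text{ on } w,\qquad d\mathcal O=p_b^2\,d\bar z\ \text{ on } b.$$

A t-embedding is *perfect* [1] if the following holds. The boundary vertices $v_1,\dots,v_{2N}$ have arguments $\phi_k$ with $0<\phi_{k+1}-\phi_k<\pi$ and $\phi_{k+2N}=\phi_k+2\pi$. The boundary edges lie on tangents to the unit circle. Each $v_k$ has exactly one further edge, which bisects the angle at $v_k$ and so points to the origin.

Give each boundary edge the colour of its face; these colours alternate. If $\theta_k$ is the half-angle at $v_k$, the triangle $0v_kv_{k+1}$ gives
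$$\pi-\theta_k-\theta_{k+1}=\phi_{k+1}-\phi_k>0. \tag{1}$$

Consider a sequence of perfect t-embeddings, of polygons $\Omega_m$ with origami maps $\mathcal O_m$. Write $\Omega_\xi=\{\rho e^{i\phi}:0\le\rho<1/\cos\xi(\phi)\}$. We make two of the assumptions of [1].

**(A1)** $\Omega_m=\Omega_{\xi_m}$, where $\xi_m$ converges uniformly to a Lipschitz function $\xi:\mathbb R/2\pi\mathbb Z\to(-\frac\pi2,\frac\pi2)$. Put $\Omega=\Omega_\xi$.

**(A2)** $\mathcal O_m\to\vartheta$ locally uniformly in $\Omega$, and the graph of $\vartheta$ is a space-like Lorentz-minimal surface. That is, $\vartheta$ is real and smooth, $|\nabla\vartheta|<1$, and some orientation-preserving diffeomorphism $\zeta\mapsto z(\zeta)$ from the unit disc $\mathbb D$ onto $\Omega$ satisfies
$$\partial_\zeta z\,\partial_\zeta\bar z=(\partial_\zeta\vartheta)^2,\qquad \partial_\zeta\partial_{\bar\zeta}z=\partial_\zeta\partial_{\bar\zeta}\vartheta=0 .$$

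Let
$$\mathcal G(\zeta,\zeta')=\frac1{2\pi^2}\log\Big|\frac{1-\bar\zeta\zeta'}{\zeta-\zeta'}\Big|.$$
Let $\mathcal G_n(\zeta_1,\dots,\zeta_n)$ be the sum, over all pairings of the points, of the products of $\mathcal G$ over the pairs. These are the correlation functions of the Dirichlet Gaussian free field in $\mathbb D$.

**Theorem.** *Assume (A1) and (A2). For $1\le k\le n$ and $r\in\{1,2\}$, let vertices $v^m_{k,r}$ converge to $z(\zeta_{k,r})\in\Omega$, where $\zeta_{j,r}\ne\zeta_{k,s}$ whenever $j\neq k$. Then*
$$\mathbb E\prod_{k=1}^n\big(\hbar(v^m_{k,2})-\hbar(v^m_{k,1})\big)\ \longrightarrow\sum_{r_1,\dots,r_n\in\{1,2\}}(-1)^{r_1+\dots+r_n}\,\mathcal G_n(\zeta_{1,r_1},\dots,\zeta_{n,r_n}).$$
*The convergence is uniform on compact sets of such configurations.*

This is Theorem 1.4 of [1] without its assumptions Lip$(\kappa,\delta)$ and Exp-Fat$(\delta)$. We have made explicit two conventions used in the proof there. One is the normalisation of the field. The other is that points with different indices $k$ stay apart, which is needed for the right side to be finite.

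### Previous work and what is new

The only proof I know of is the original one, by Chelkak, Laslier and Russkikh [1]. It imports the regularity theory of [2, §6]. That theory goes through ellipticity and crossing estimates for forward and backward random walks on T-graphs, then Harnack and Hölder estimates, and finally a Lipschitz estimate that requires Exp-Fat.

Later papers verify the assumptions of [1] in examples [8, 9], or extend the identification of the limit to other topologies [11, 12]. The pointwise gradient bounds in [10] still assume Exp-Fat. I have not been able to consult the recent preprint [14].

The new contribution is the following proof, and with it the removal of Exp-Fat. (In [1], the assumption Lip only fixes the scale at which Exp-Fat is imposed.)

| Step | In [1, 2] | Here |
|---|---|---|
| Regularity | Random walk theory and Exp-Fat | One degree argument (§3) |
| $K^{-1}$ near the boundary | Signs of boundary entries, regularity theory, a maximum principle | A maximum principle with no boundary term (§4) |
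| $K^{-1}$ in the bulk | Convergence of Green functions, two blow-up arguments | One explicit finite inequality (§5) |

No lemma of [1] and no estimate of [2] is used. Apart from textbook analysis and topology, the only input is Kenyon's formula (4) below. As in [1], the result concerns height increments, not the heights themselves.

Several ideas are borrowed. The fields and closed forms of §2 are the "true complex values" and closed forms of [2], in matrix notation. At inner vertices, identity (11) is the martingale property found in [2, §4.3]. Counting sign changes around vertices, and the maximum principle on T-graphs, go back to [6, 7]. The factorisation (10) is from [1]. Section 6 follows the scheme of Kenyon [5] and of [1, 2], using cumulants as in [12, 13].

## 2. Linear algebra on a t-embedding

Write $D(z,r)$ for an open disc. Identify $\mathbb C$ with real column vectors, so that $\langle a,c\rangle=a^\top c=\operatorname{Re}(\bar ac)$.

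### 2.1 The matrix $X$

Define the real $2\times2$ matrix $X_m(z)$ by
$$X_m(z)\,c=\tfrac12\big(z\bar c+\mathcal O_m(z)\,c\big),$$
and define $X$ in the same way from $\vartheta$. Then
$$dX_m=(\bar q_w\,dz)\,q_w^\top\ \text{ on } w,\qquad dX_m=p_b\,(\bar p_b\,dz)^\top\ \text{ on } b. \tag{2}$$
In particular $\|dX_m\|\le|dz|$. Exchanging the colours replaces $X_m$ by $X_m^\top$, so every statement below has a colour-swapped version.

By (A2), for each compact $L\subset\Omega$ the constant $\kappa=\frac12(1-\max_L|\nabla\vartheta|)$ is positive, and on $L$
$$\kappa|u||c|\le|dX(u)\,c|\le|u||c|\qquad(u,c\in\mathbb C). \tag{3}$$
The same holds for $dX^\top$.

The diameters of the faces meeting $L$ tend to $0$ uniformly. Otherwise, by convexity, the maps $\mathcal O_m$ would be isometric on segments of a fixed small length starting in $L$, contradicting $|\nabla\vartheta|<1$.

By continuity of $\mathcal O_m$, the increment of $z$ along $bw^*$ is $p_bK(b,w)q_w$ with $K(b,w)$ real. Put $K(b,w)=0$ for non-adjacent faces. By (2), the increment of $X_m$ along $bw^*$ is $K(b,w)\,p_bq_w^\top$.

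The angle condition says that $K$ is a Kasteleyn matrix [3]. Hence $K$ is invertible, and for distinct edges [4]
$$\mathbb P[\,b_j,w_j\text{ are matched for all }j\le n\,]=\det\big[K(b_j,w_j)K^{-1}(w_j,b_k)\big]_{j,k=1}^n. \tag{4}$$

### 2.2 Holomorphic functions and their fields

Cut every face into triangles by diagonals, once and for all. A real function $g$ on white faces is *holomorphic* on a set $U$ if $(Kg)(b)=0$ for every black face $b$ that meets $U$ or is adjacent to a face meeting $U$.

Suppose $(Kg)(b)=0$. Then the increments $K(b,w)g(w)$ along the edges $bw^*$, and $0$ along a boundary edge, define a function $u_b$ on the vertices of $b$. Extend $u_b$ affinely to each triangle of $b$, and define the *field* $G$ of $g$ on $b$ by
$$du_b=\langle\bar p_b\,dz,G\rangle.$$
Thus $G$ is a constant vector on each black triangle, and $\langle q_w,G\rangle=g(w)$ if the triangle shares an edge with $w$.

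On a white face, let $G$ take its value from one fixed adjacent black triangle. On edges, diagonals and vertices, use one fixed incident piece. The function $g(w)=\langle q_w,c\rangle$ is holomorphic away from the boundary, and its field is the constant $c$.

By (2),
$$dX_m\,G=g(w)\,\bar q_w\,dz\ \text{ on } w,\qquad dX_m\,G=p_b\,du_b\ \text{ on } b. \tag{5}$$
The two expressions agree along $bw^*$. So on any disc where $g$ is holomorphic, $dX_m\,G$ has a continuous piecewise affine *primitive* $I$. On each white face, $I$ is an orientation-preserving similarity or a constant. It maps each black face into a line.

Swapping colours gives *co-holomorphic* functions $f$ on black faces, satisfying $f^\top K=0$, and their fields $F$. The form $F^\top dX_m\,G$ equals $f(b)\,du_b$ on $b$, and is given by the symmetric expression on $w$. Hence, where $f$ is co-holomorphic and $g$ is holomorphic,
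$$F^\top dX_m\,G\ \text{ is closed and vanishes along }\partial\Omega_m. \tag{6}$$
Its integral along $bw^*$ is $f(b)K(b,w)g(w)$.

### 2.3 The kernel

Fields are linear and local. Namely, $G(z)=\sum_w\lambda_z(w)g(w)$ and $F(z)=\sum_b\lambda'_z(b)f(b)$, where each of the vector-valued functions $\lambda_z,\lambda'_z$ is supported on the neighbours of one face next to $z$. Define the $2\times 2$ matrix
$$S_m(z,z')=\sum_{w,b}\lambda_z(w)\,K^{-1}(w,b)\,\lambda'_{z'}(b)^\top .$$

Away from $z'$, the columns of $S_m(\cdot,z')$ are fields of holomorphic functions. Away from $z$, the rows of $S_m(z,\cdot)$ are fields of co-holomorphic functions. If $z$ and $z'$ lie on distant edges $bw^*$ and $b'w'^*$, then
$$q_w^\top S_m(z,z')\,p_{b'}=K^{-1}(w,b'). \tag{7}$$

Let $f$ be co-holomorphic in a disc. For any $g$, the counterclockwise sum of the edge form $f(b)K(b,w)g(w)$ is $0$ around a white face of the disc, and $-f(b)(Kg)(b)$ around a black one. Summing over faces gives a Cauchy formula for contours in the disc that surround $z'$ at a distance:
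$$\oint F(z)^\top dX_m(z)\,S_m(z,z')=-F(z')^\top. \tag{8}$$

### 2.4 The triangles around a node

A *node* is either an inner vertex, or a white boundary edge together with its endpoints. Every vertex belongs to exactly one node.

List the black triangles touching a node in counterclockwise order. At a boundary node their angles sum to less than $\pi$, by (1). There we insert, in place of the exterior, a *fictitious triangle* with the missing angle and with $G=0$. At every node we now have triangles $t_1,\dots,t_k$, with $k\ge2$, whose angles sum to $\pi$.

For a side of a triangle $t\subset b$ that leaves the node in the unit direction $\tau$, consider the vector $\bar p_b\tau$. It turns by the angle of $t$ as we cross $t$. It is unchanged across a diagonal, and it equals $\pm q_w$ on both sides of a white face $w$. So there are unit vectors
$$\nu_0,\ \nu_1,\ \dots,\ \nu_k=-\nu_0$$
such that $\nu_j$ is $\nu_{j-1}$ turned counterclockwise by the angle of $t_j$, and the two sides of a genuine triangle $t_j\subset b$ leave the node in the directions $\pm(p_b\nu_{j-1},\,p_b\nu_j)$.

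Write $G_j$ for the value of $G$ on $t_j$, with $G_{k+1}=G_1$. Then
$$\langle\nu_j,G_j\rangle=\langle\nu_j,G_{j+1}\rangle\qquad(1\le j\le k). \tag{9}$$
Indeed, up to a common sign, both sides equal the derivative of $u_b$ along a diagonal, or $g(w)$ across a white face $w$, or $0$ across a black boundary edge.

## 3. The gradient estimate

The idea is that of Rouché's theorem. If $I$ is bounded and $c$ is large, then $I-X_mc$ has degree one. It therefore has no branch point, and so $G\ne c$.

**Lemma 1.** *For each compact $L\subset\Omega$ there are $C,r_0>0$ such that the following holds for $r\le r_0$ and $m\ge m_0(r)$. If $z_0\in L$, $|a|=1$, and $g$ is holomorphic on $D(z_0,r)$ with field $G$ and primitive $I$, then*
$$|G|\le\frac Cr\,\operatorname*{osc}_{D(z_0,r)}\langle a,I\rangle\qquad\text{on }D(z_0,r/C).$$

*Proof.* Let $A$ be the differential of $X$ at $z_0$. Translate $z_0$ to $0$, subtract a constant from $X_m$, and dilate $z$, $X_m$ and $I$ so that the radius becomes $5/\kappa$. For small $r$ and large $m$, we have $\|X_m(z)-A(z)\|\le\kappa/20$ on the disc, and all faces meeting it have diameter less than $1/20$.

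By homogeneity it suffices to assume $|\langle a,I\rangle|\le1/4$ and to bound $|G|$ on $D(0,1/10)$ in terms of $\kappa$.

The map $I_c=I-X_mc$ is the primitive for the field $G-c$. By (5), its Jacobian is non-negative.

*Step 1: $I$ is bounded on a closed curve around the unit disc.* Use the linear coordinate $y=-A(z)^\top a$. By (3), the square $\{|y|_\infty\le3\}$ lies in our disc, and the central square $\{|y|_\infty<1\}$ contains $D(0,1)$. The frame between these squares is the union of four rectangles
$$R_c=\{|y|_\infty\le3,\ \langle y,c\rangle\ge1\},\qquad c\in\{\pm1,\pm i\}.$$

For these four values of $c$, the function $\langle a,I_c\rangle$ differs from $\langle y,c\rangle$ by less than $1/2$. Take a generic level in $(3/2,5/2)$, and orient its polygonal level curves with larger values on the right. The function is below this level on the inner long side of $R_c$ and above it on the outer one. So the level curves cross a segment joining these sides algebraically once. Hence one of them runs through $R_c$ from one short side to the other, counterclockwise around the centre in the $z$-plane.

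Since the Jacobian is non-negative, $\langle ia,I_c\rangle$ does not decrease along this arc. Thus, from any point of the arc to any later one, $\langle ia,I\rangle$ drops by at most $2\max\|X_m\|$.

In each corner square of the frame, the final part of one arc and the initial part of the next join different pairs of opposite sides, so they meet. We obtain a closed curve, made of four subarcs, that winds around the central square. Any of its points can be reached from any other by moving forwards along at most five subarcs. So the oscillation of $\langle ia,I\rangle$ on the curve is at most $10\max\|X_m\|$.

Let $U$ be the component of the complement of the curve that contains $D(0,1)$. It lies in the large square. After adding a constant to $I$, we have $|I|\le C_1=C_1(\kappa)$ on $\partial U$.

*Step 2: for large $c$, the degree of $I_c$ is one.* Call $c$ *generic* if $I_c$ is injective on the vertex set of each black face in the disc. This excludes finitely many lines. For generic $c$ no white face is collapsed. So for almost every point $\omega$, the Brouwer degree $\deg(I_c,U,\omega)$ is the number of preimages of $\omega$ in $U$.

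The degree vanishes outside the convex hull of $I_c(\partial U)$. Hence this hull contains the image of the white part of $U$, and therefore the images of all vertices in $U$. Letting $c\to0$ gives $|I|\le C_1$ at all vertices in $U$.

Now let $|c|>C_2:=20C_1/\kappa$, and let $v$ be a vertex with $|v|\le1/2$. If $z\in\partial U$, or if $z$ is a vertex in $U$, then
$$\big|I_c(z)-I_c(v)+A(z-v)c\big|\le2C_1+\kappa|c|/10<\kappa|c|/5. \tag{$*$}$$
On $\partial U$ we have $|A(z-v)c|\ge\kappa|c|/2$. So the degree of $I_c$ at $I_c(v)$ is that of an invertible linear map. If $c$ is also generic, it follows that almost every point near $I_c(v)$ has exactly one preimage in $U$.

*Step 3: $v$ is the middle vertex of exactly one black triangle.* Keep $v$ as above, and let $c$ be generic with $|c|>C_2$. The map $I_c$ sends the vertices of a black triangle to three distinct collinear points, so one of the vertices is the *middle* one.

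In the notation of §2.4 at $v$, put $s_j=\langle\nu_j,G_j-c\rangle$ for $1\le j\le k$, and $s_0=-s_k$. By (5) and (9), $v$ is the middle vertex of $t_j$ exactly when $s_{j-1}s_j<0$. Since $s_0=-s_k$, the number of such $j$ is odd.

Suppose $v$ is the middle vertex of $t\subset b$. The side of $t$ opposite $v$ cuts off an arc of $\partial b$ not containing $v$. Since $I_c(b)$ lies in a line, this arc contains a point $z_t$ with $I_c(z_t)=I_c(v)$. By genericity $z_t$ is not a vertex. The white face at $z_t$ therefore contains a small half-disc that is mapped onto a half-disc centred at $I_c(v)$.

Different triangles at $v$ give arcs with no common edge, hence different points $z_t$. Among three half-discs with a common centre, two overlap in an open set, which Step 2 forbids. So the odd number is $1$.

*Step 4: conclusion.* Suppose that $G_1=c_0$ at a vertex $v$ with $|v|\le1/2$, where $|c_0|>C_2$. Choose arbitrarily small vectors $\varepsilon$ such that $\langle\nu_0,\varepsilon\rangle\langle\nu_1,\varepsilon\rangle<0$ and both $c_0\pm\varepsilon$ are generic.

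For $c=c_0\pm\varepsilon$, the unique sign change of Step 3 occurs at $t_1$. Hence $s_1,\dots,s_k$ all have the sign of $\mp\langle\nu_1,\varepsilon\rangle$. Letting $\varepsilon\to0$, we find that at $c=c_0$ each $s_j$ is both non-negative and non-positive. So $G_j-c_0$ is orthogonal to both $\nu_{j-1}$ and $\nu_j$. Thus $G=c_0$ on all black triangles at $v$.

If $|v|\le1/5$, repeat this argument along an edge path from $v$, stopping at the first vertex $z$ with $|z-v|\ge1/5$. Then $I_{c_0}$ is constant along the path. This contradicts $(*)$, because $|A(z-v)c_0|\ge\kappa|c_0|/5$.

So $|G|\le C_2$ on every black triangle with a vertex in $D(0,1/5)$, and hence on $D(0,1/10)$. ∎

We next identify the limits of fields. By (A2), the complex matrix $\partial_\zeta X$ is holomorphic, and its determinant is $\frac14\big((\partial_\zeta\vartheta)^2-\partial_\zeta z\,\partial_\zeta\bar z\big)=0$. By (3), $a^\top(\partial_\zeta X)c\ne0$ for all non-zero real columns $a,c$.

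Let $P$ be the first column of $\partial_\zeta X$, and let $Q^\top$ be its first row divided by its first entry. Then $P,Q:\mathbb D\to\mathbb C^2$ are holomorphic and
$$dX=PQ^\top d\zeta+\bar P\bar Q^\top d\bar\zeta. \tag{10}$$
Since $a^\top P\neq0$ for every real $a\ne 0$, the vectors $P,\bar P$ are linearly independent. The same is true of $Q,\bar Q$.

**Corollary 2.** *Let $G_m$ be uniformly bounded fields of holomorphic functions on a disc in $\Omega$. Then a subsequence converges locally uniformly to a smooth $G$, and $Q^\top G$ is holomorphic in $\zeta$. The same holds for fields $F_m$ of co-holomorphic functions, with $F^\top P$ holomorphic.*

*Proof.* Fix a unit vector $a$. The functions $\langle a,I_m\rangle$ are uniformly Lipschitz. After adding constants, a subsequence converges uniformly to a Lipschitz function $u$.

At each point $z_0$ where $u$ is differentiable, define $G(z_0)$ by $du=\langle a,dX\,G(z_0)\rangle$ at $z_0$. This is possible by (3). Then $u-\langle a,X\,G(z_0)\rangle$ has oscillation $o(r)$ on $D(z_0,r)$. Lemma 1, applied to $G_m-G(z_0)$, gives
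$$G_m(z_m)\to G(z_0)\quad\text{whenever }z_m\to z_0.$$

By Rademacher's theorem, $G_m\to G$ almost everywhere, and hence in $L^1$. Also $dX_m\to dX$ weak-$*$ in $L^\infty$. So $dX\,G$ is closed as a distribution. By (10), this means
$$P\,\partial_{\bar\zeta}(Q^\top G)=\bar P\,\partial_\zeta(\bar Q^\top G).$$
Since $P,\bar P$ are independent, $\partial_{\bar\zeta}(Q^\top G)=0$.

By Weyl's lemma, $G$ agrees almost everywhere with a smooth function, so $u$ is smooth. The displayed convergence therefore holds at every $z_0$, which gives locally uniform convergence. ∎

## 4. A maximum principle with no boundary term

**Lemma 3.** *Let $\Delta$ be a disc with closure in $\Omega_m$, and suppose that $(Kg)(b)=0$ for all black faces $b\not\subset\Delta$. Let $M\ge0$. If $|G|\le M$ on the black triangles meeting $\partial\Delta$, then $|G|\le M$ on all black triangles outside $\Delta$.*

*Proof.* Write $G=(x,y)$ in generically rotated coordinates. It suffices to prove $x\le M$.

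At a node outside $\Delta$, let $\nu_j=(\cos\alpha_j,\sin\alpha_j)$, and give the corner of $t_j$ the weight $\mu_j=\cot\alpha_{j-1}-\cot\alpha_j$. Relation (9) reads $y_{j+1}-y_j=-(x_{j+1}-x_j)\cot\alpha_j$. Summing over $j$, and using $\cot\alpha_k=\cot\alpha_0$, we get
$$\sum_j\mu_jx_j=0,\qquad\sum_j\mu_j=0. \tag{11}$$

The angles $\alpha_j$ increase by $\pi$ in total, so they pass exactly one pole of the cotangent. Hence one weight is negative and the others are positive. By (11), one of the $x_j$ is a weighted average of all the others.

Put $\Phi(x)=(x-M)_+^2$. Jensen's inequality gives
$$\sum_j\mu_j\Phi(x_j)\ge0,$$
with equality only if all $x_j\le M$ or all $x_j$ are equal.

Sum this inequality over the nodes outside $\Delta$. Fictitious triangles and triangles meeting $\partial\Delta$ have $\Phi=0$. Every other triangle that occurs does so with all three corners. Its three weights sum to zero, since the cotangent attached to each side appears once with each sign. So the total is zero, and equality holds at every node.

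A value $x>M$ would therefore spread from node to node, never reaching a triangle that meets $\partial\Delta$. By connectedness it would reach a fictitious triangle, where $x=0$. This is a contradiction. ∎

## 5. Bounding the kernel

We first choose a coordinate $x=\langle a,X_mc\rangle$ adapted to the boundary. It is affine on each face. Call a vertex $v$ *intermediate* if $x(v)$ lies strictly between the minimum and the maximum of $x$ on some white face containing $v$.

**Lemma 4.** *For every $\phi$ there are unit complex numbers $a,c$ with $ac=e^{i\phi}$, and a boundary vertex $v_*$, such that:*

1. *all the numbers $\langle a,p_b\rangle$ and $\langle q_w,c\rangle$ are non-zero;*
2. *every inner vertex is intermediate;*
3. *every boundary vertex $v\ne v_*$ is intermediate, or else $x$ strictly increases from $v$ along its black boundary edge.*

*Proof.* Property 1 excludes finitely many values of $a$ and of $c$.

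So does property 2. Use §2.4 with the colours swapped. By (2), the derivatives of $x$ along the two sides of a white triangle $t_j\subset w$ are
$$\pm\langle q_w,c\rangle\big(\langle a,\nu_{j-1}\rangle,\ \langle a,\nu_j\rangle\big).$$
Since $\nu_k=-\nu_0$, for generic $a,c$ they have opposite signs for some $j$.

For property 3, let $b,w$ be the faces at $v_k$. Let $\tau^\bullet,\tau^\circ$ be the unit directions from $v_k$ along their boundary edges, and let $\tau=-e^{i\phi_k}$ be the direction of the third edge. Then $\tau=\sigma p_bq_w$ with $\sigma=\pm1$. The bisector condition gives $\tau^\bullet\tau^\circ=\tau^2$.

Put $p'=\sigma\bar q_w\tau^\circ$ and $q'=\bar p_b\tau^\bullet$. By (2),
$$dx(\tau^\bullet)\,dx(\tau)\,dx(\tau^\circ)=\langle a,p_b\rangle^2\,\langle q_w,c\rangle^2\,\langle a,p'\rangle\langle q',c\rangle .$$
It suffices to make this product positive. For then either $dx(\tau^\bullet)>0$, or $dx(\tau)$ and $dx(\tau^\circ)$ have opposite signs.

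We have $p'q'=\tau$, so $(p',q')=\pm(ie^{i\alpha_k},ie^{i\beta_k})$ with $\alpha_k+\beta_k=\phi_k$. Up to sign, $p'$ is the same at both ends of a white boundary edge, and $q'$ is the same at both ends of a black one. So we may take $\alpha_{k+1}=\alpha_k$ along white edges and $\beta_{k+1}=\beta_k$ along black edges, for all $k\in\mathbb Z$.

Both sequences are then non-decreasing. By (1), they gain the same amount $N\pi-\sum_k\theta_k$ over one period. Their sum gains $2\pi$, so each gains $\pi$.

Choose $l$ with $\phi_{l-1}<\phi<\phi_{l+1}$. Write $\phi=\alpha+\beta$ with
$$\alpha_{l-1}<\alpha<\alpha_{l+1},\qquad\beta_{l-1}<\beta<\beta_{l+1}.$$
There is an interval of such choices, so we can make $a=e^{i\alpha}$ and $c=e^{i\beta}$ avoid the excluded values. For $l<k<l+2N$, both $\alpha_k-\alpha$ and $\beta_k-\beta$ lie in $(0,\pi)$. Hence
$$\langle a,p'\rangle\langle q',c\rangle=\sin(\alpha_k-\alpha)\sin(\beta_k-\beta)>0.$$
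Take $v_*=v_l$. ∎

The lemma has two consequences.

**Monotone paths.** Faces are convex, so an intermediate vertex has a neighbour with larger $x$ and a neighbour with smaller $x$. Hence from every inner vertex there is an $x$-increasing edge path to $v_*$, and an $x$-decreasing edge path to the boundary.

**Maximum principle.** Call a function $V$ on the vertices *convex* if it is a convex function of $x$ on the vertices of each white face, and a non-decreasing function of $x$ on the ends of each black boundary edge. *A convex function attains its maximum at $v_*$.* Indeed, take a maximiser with the largest value of $x$. If it were not $v_*$, Lemma 4 would give a maximiser with a larger value of $x$.

Now orient every edge with white on the left and black on the right. For a boundary edge, the exterior plays the missing colour. For an edge path $\Gamma$, let $\Gamma(e)$ be the signed number of times it traverses $e$. Let $dx(e)$ be the increment of $x$ along $e$.

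The matrix $dx(bw^*)=\langle a,p_b\rangle K(b,w)\langle q_w,c\rangle$ is invertible. So there is a unique function $s_\Gamma$ on white faces such that
$$\sum_{e\subset\partial b}s_\Gamma(e)\,dx(e)=\sum_{e\subset\partial b}\Gamma(e)\,dx(e)\qquad\text{for every black face } b. \tag{12}$$
Here $s_\Gamma(e)$ is the value on the left of $e$, taken to be $0$ in the exterior. Put
$$J(\gamma,\Gamma)=\sum_e\gamma(e)\,s_\Gamma(e)\,dx(e).$$
By (7), for edge paths $\gamma,\gamma'$ away from each other and from the boundary,
$$J(\gamma,\gamma')=\int_\gamma\int_{\gamma'}a^\top dX_m(z)\,S_m(z,z')\,dX_m(z')\,c. \tag{13}$$

**Lemma 5.** *If $\gamma,\gamma'$ are edge paths through inner vertices and $\max_\gamma x<\min_{\gamma'}x$, then*
$$|J(\gamma,\gamma')|\le2\operatorname*{osc}_{\Omega_m}x.$$

*Proof.* Let $v$ be an endpoint of $\gamma'$. Take an $x$-increasing path $\Gamma$ from the boundary through $v$ to $v_*$, and let $\Gamma_v$ be its part after $v$.

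Complete $\Gamma$ to a Jordan curve by an arc outside the polygon. Let $\chi$ be the indicator of the region on the left of this curve, and let $\chi(e)$ be its value on the left of $e$. With $\varphi=(x-x(v))_+$, consider the edge form
$$\chi(e)\,d\varphi(e)-s_{\Gamma_v}(e)\,dx(e).$$

Its sum around a white face is zero, since $\chi$ and $s_{\Gamma_v}$ are constant there. On the edges of a black face $b$ we have $\chi(e)=\chi(b)+\Gamma(e)$ and $\Gamma(e)\,d\varphi(e)=\Gamma_v(e)\,dx(e)$. So its sum around $b$ is zero by (12). The form is therefore $dV$ for a function $V$ on the vertices.

Since $\chi\in\{0,1\}$, both $V$ and $\varphi-V$ are convex. Both are thus maximal at $v_*$, which gives
$$0\le V(v_*)-V\le\varphi(v_*)-\varphi\le\operatorname{osc}x.$$
Along $\gamma$ we have $\varphi=0$, so $-J(\gamma,\Gamma_v)$ is the increment of $V$ along $\gamma$. Hence $|J(\gamma,\Gamma_v)|\le\operatorname{osc}x$.

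Let $\gamma'$ run from $v$ to $v'$. The path $\Lambda=\gamma'+\Gamma_{v'}-\Gamma_v$ is closed, and its winding number solves (12). So $s_\Lambda$ is that winding number. Each vertex of $\gamma$ is joined to the boundary by an $x$-decreasing path, which cannot meet $\Lambda$. Hence $s_\Lambda=0$ on the faces along $\gamma$, and
$$J(\gamma,\gamma')=J(\gamma,\Gamma_v)-J(\gamma,\Gamma_{v'}).\qquad∎$$

**Proposition 6.** *For each compact $L\subset\Omega$ there is $C$ such that, for all small $\rho$ and all $m\ge m_0(\rho)$,*
$$\|S_m(z,z')\|\le C\rho^{-2}$$
*whenever $z,z'\in\overline{\Omega}_m$, $|z-z'|\ge\rho$, and at least one of $z,z'$ lies in $L$.*

*Proof.* By colour symmetry, let the second point be $z_0'\in L$. Take $\kappa$ and the constants of Lemma 1 for a compact neighbourhood of $L$.

First let $\rho/4\le|z_0-z_0'|\le\rho$. Apply Lemma 4 with $\phi=\arg(z_0'-z_0)$. Since $x=\frac12\operatorname{Re}(e^{-i\phi}z+\bar ac\,\mathcal O_m)$, we have
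$$x(z_0')-x(z_0)\ge\kappa\rho/4-o(1)$$
uniformly as $m\to\infty$.

Put $r=\kappa\rho/20$. Because $|dx|\le|dz|$, Lemma 5 applies to all edge paths $\gamma\subset D(z_0,2r)$ and $\gamma'\subset D(z_0',2r)$. Also $\operatorname{osc}x=O(1)$, because the $\Omega_m$ are star-shaped and uniformly bounded. So the double integrals (13) are $O(1)$.

Primitives are piecewise affine and faces are small. Hence their increments along edge paths in a disc of radius $2r$ bound their oscillation on the concentric disc of radius $r$. Lemma 1 in the variable $z$ therefore gives
$$\int_{\gamma'}S_m(z_0,z')\,dX_m(z')\,c=O(1/r)$$
for all such $\gamma'$. Its colour-swapped version, applied to each row in the variable $z'$, gives $S_m(z_0,z_0')=O(1/r^2)$.

Finally, apply Lemma 3 with $\Delta=D(z_0',\rho/2)$ to each column of $S_m(\cdot,z_0')$. ∎

## 6. Proof of the theorem

It suffices to show that every subsequence has a further subsequence along which the stated limit holds. Uniformity then follows, because the convergent sequences $v^m_{k,r}$ are arbitrary.

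### 6.1 The limiting kernel

Let $z_m,\tilde z_m\to z$ and $z_m'\to z'\ne z$ in $\Omega$. Proposition 6 and Corollary 2, applied to the columns of $S_m(\cdot,z'_m)$, give
$$S_m(z_m,z_m')-S_m(\tilde z_m,z_m')\to0.$$
The same holds in the second variable. So the $S_m$ are asymptotically equicontinuous. By the Arzelà–Ascoli argument, a subsequence converges locally uniformly off the diagonal of $\Omega^2$ to a continuous $S$.

Let a superscript $+$ do nothing and a superscript $-$ denote complex conjugation. Put
$$\psi^{ss'}(\zeta,\zeta')=Q^s(\zeta)^\top\,S\big(z(\zeta),z(\zeta')\big)\,P^{s'}(\zeta'),\qquad s,s'\in\{+,-\}.$$
By Corollary 2, $\psi^{ss'}$ is holomorphic in $(\zeta^s,\zeta'^{s'})$ off the diagonal. By Proposition 6, it is locally $O(|\zeta-\zeta'|^{-2})$. Changing both signs conjugates it.

**Claim.** *The functions $\psi^{+-}$ and $\psi^{-+}$ have no singularity on the diagonal, and*
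$$\psi^{++}(\zeta,\zeta')=-\frac1{2\pi i\,(\zeta-\zeta')}+\text{a holomorphic function on }\mathbb D^2. \tag{14}$$

For the first statement, let $A_j(\zeta')=\oint(\zeta-\zeta')^j\psi^{+-}(\zeta,\zeta')\,d\zeta$, over a fixed circle enclosing $\zeta'$. Since $\psi^{+-}$ is antiholomorphic in $\zeta'$, we have $\partial_{\zeta'}A_j=-jA_{j-1}$. The growth bound gives $A_2=0$, and so $A_1=A_0=0$. Thus there is no pole in $\zeta$. By the maximum principle $\psi^{+-}$ is locally bounded, so the singularity in $\zeta'$ is removable too.

For the second statement, the growth bound gives
$$\psi^{++}=\frac{A(\zeta')}{(\zeta-\zeta')^2}+\frac{R(\zeta')}{\zeta-\zeta'}+\text{a holomorphic function on }\mathbb D^2.$$
Pass to the limit in (8), multiply on the right by $P(\zeta')$, and insert (10). The $d\bar\zeta$ term integrates to zero, because $\psi^{-+}$ is regular. For $\varphi=F^\top P$ we obtain
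$$2\pi i\,\big(A\varphi'+R\varphi\big)(\zeta')=-\varphi(\zeta').$$

Here $F$ may be a constant, or a row of $S(z(\zeta_0),\cdot)$ with $\zeta_0\ne\zeta'$. By linearity the identity holds for $\varphi=\psi^{++}(\zeta_0,\cdot)$. As $\zeta_0\to\zeta'$, its only term of order $(\zeta_0-\zeta')^{-3}$ has coefficient $4\pi iA(\zeta')^2$. So $A=0$. A non-zero constant $F$ now gives $R=-1/(2\pi i)$. This proves the claim.

### 6.2 Cumulants

Let $n\ge2$. Join $z(\zeta_{k,1})$ to $z(\zeta_{k,2})$ by pairwise disjoint polygonal arcs $\gamma_k\subset\Omega$. Join $v^m_{k,1}$ to $v^m_{k,2}$ by edge paths close to these arcs.

By (4), the joint cumulant of $n$ distinct edge indicators is the part of the determinant that comes from $n$-cycles. Summing along the edge paths and using (7), we find that the joint cumulant of the $n$ height increments is the integral of
$$\mathcal C_n^m=-\sum\operatorname{tr}\big[dX_m(z_{j_1})\,S_m(z_{j_1},z_{j_2})\cdots dX_m(z_{j_n})\,S_m(z_{j_n},z_{j_1})\big].$$
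The sum is over the $(n-1)!$ cyclic orders $(j_1,\dots,j_n)$ of $\{1,\dots,n\}$.

By (6), this form is closed in each variable. So we may replace each edge path by $\gamma_k$ together with two segments of vanishing length. On these arcs $S_m\to S$ uniformly and $dX_m\to dX$ weak-$*$ in $L^\infty$. By (10), the cumulant converges to $\int_{\gamma_1}\!\cdots\!\int_{\gamma_n}\mathcal C_n$, where
$$\mathcal C_n=-\sum_{n\text{-cycles }\sigma}\ \sum_{s\in\{\pm\}^n}\ \prod_{k=1}^n\psi^{s_ks_{\sigma(k)}}(\zeta_k,\zeta_{\sigma(k)})\,d\zeta_k^{s_k}.$$

Put $\mathcal E_2=\mathcal C_2-d_{\zeta_1}d_{\zeta_2}\mathcal G$, and $\mathcal E_n=\mathcal C_n$ for $n\ge3$. We show that $\mathcal E_n=0$. Fix distinct points $\zeta_2,\dots,\zeta_n$ and real tangent vectors at them, and regard $\mathcal E_n$ as a real $1$-form in $\zeta_1$. It is the real part of a meromorphic differential.

*The differential has no poles.* By the claim, the coefficient of $d\zeta_1$ can have a pole at $\zeta_j$ only in the terms with $s_1=s_j=+$.

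For $n=2$, (14) gives
$$-\psi^{++}(\zeta_1,\zeta_2)\,\psi^{++}(\zeta_2,\zeta_1)=-\frac1{4\pi^2(\zeta_1-\zeta_2)^2}+O(1).$$
This is exactly the singular part of $\partial_{\zeta_1}\partial_{\zeta_2}\mathcal G$.

For $n\ge3$, the pole is at most simple, and comes from the cycles in which $1$ and $j$ are adjacent. Pair the cycle $\cdots\to k\to1\to j\to l\to\cdots$ with the cycle $\cdots\to k\to j\to1\to l\to\cdots$. By (14), their residues cancel.

Hence $\mathcal E_n=dH$ for a function $H$ harmonic in all of $\mathbb D$.

*The function $H$ tends to a constant at the boundary.* Write $z_j=z(\zeta_j)$. As a form in $z_1$, $\mathcal C_n$ is a linear combination of the entries of the matrices
$$S(z_j,z_1)\,dX(z_1)\,S(z_1,z_k),\qquad j,k\ge2.$$

Choose $t<1$ with $z_2,\dots,z_n\in t\Omega$. On the annulus $\overline{\Omega}_m\setminus t\overline\Omega$, the discrete versions of these forms are closed and vanish along $\partial\Omega_m$, by (6). They are uniformly bounded there, by Proposition 6. So they have single-valued primitives that vanish on $\partial\Omega_m$ and are $O(\operatorname{dist}(z_1,\partial\Omega_m))$ near it, uniformly in $m$.

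In the limit, $\mathcal C_n$ has a primitive on $\Omega\setminus t\overline\Omega$ that tends to $0$ at $\partial\Omega$. The primitive $d_{\zeta_2}\mathcal G$ of $d_{\zeta_1}d_{\zeta_2}\mathcal G$ also tends to $0$ there. So $H$ tends to a constant as $|\zeta_1|\to1$. By the maximum principle $H$ is constant, and $\mathcal E_n=0$.

Thus the covariances of the height increments converge to the corresponding double increments of $\mathcal G$, and all their higher joint cumulants tend to zero. The increments are centred, so the formula for moments in terms of cumulants gives the sum over pairings stated in the theorem. ∎
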